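# Fuchsian equations with false singular points and proper curves on Fricke cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which triples of entire functions of the accessory parameter are the monodromy traces of a Heun equation with additional false singular points. Up to signs, they are exactly the proper transcendental holomorphic curves of order less than one on Fricke cubic surfaces. The finite-gap equations correspond to the Cayley cubic.

## Introduction

The elliptic form of the Heun equation is
$$\psi_{xx}-u(x)\psi=E\psi \tag{0.1}$$
with $u=\sum_{j=0}^3m_j(m_j+1)\wp(x-\omega_j)$. Here $\wp$ has periods $2\omega_1,2\omega_3$, and $\omega_0=0$, $\omega_2=\omega_1+\omega_3$. For integer $m_j$ this equation was integrated by Darboux [5], and its potential is finite-gap [20]. Smirnov [17] studied the wider class
$$u(x)=u_0+\sum_{j=0}^3m_j(m_j+1)\wp(x-\omega_j)+\sum_{l=1}^Ln_l(n_l+1)\{\wp(x-\delta_l)+\wp(x+\delta_l)\}. \tag{0.2}$$
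The substitution $z=\wp(x)$ turns (0.1), (0.2) into a Fuchsian equation with $L+4$ singular points and accessory parameter $E$. Using a theorem of Gesztesy and Weikard [9], Smirnov proved that for integer characteristics the equation is finite-gap precisely when the $L$ additional singular points are false. In this case the inverse problem is solved as well: the potentials are recovered from hyperelliptic tangential covers with a theta-characteristic [13, 19, 20].

For general complex $m_j$ there is no algebraic spectral curve. There remain the Hill discriminants $\Delta_1(E),\Delta_2(E),\Delta_3(E)$ along the three periods $2\omega_j$. These entire functions satisfy an equation with constant coefficients,
$$\Delta_1^2+\Delta_2^2+\Delta_3^2-\Delta_1\Delta_2\Delta_3+c_1\Delta_1+c_2\Delta_2+c_3\Delta_3+c_0=0, \tag{0.3}$$
which defines a *Fricke cubic*.

In this paper we solve the inverse problem for all complex $m_j$. Call an entire solution $\Delta=(\Delta_1,\Delta_2,\Delta_3)$ of (0.3) a *proper curve* if $\|\Delta(E)\|\to\infty$ as $E\to\infty$. Its *order* is the largest of the orders of the $\Delta_j$. We prove the following for arbitrary $c_0,\dots,c_3$ (Theorems 1 and 3).

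> *The order of a proper curve is infinite or belongs to $\frac12\mathbb Z$. The proper curves of order $0$ are polynomial. Up to signs, the proper curves of order $\frac12$ are exactly the triples of discriminants of the potentials (0.2) whose additional singular points are false.*

No lattice, asymptotic formula or location of zeros is assumed. The elliptic curve, the finite set of false singular points and the equation itself are all produced from (0.3), properness and the bound on growth. Hence the equations of [17], taken with complex $m_j$, form a complete class. As consequences we characterize the finite-gap equations and the Heun equation within this class, and prove that the curves are rigid when the lattice is fixed.

Potentials with singular points that are false for all $E$ also occur in the ODE/IM correspondence, where Bazhanov, Lukyanov and Zamolodchikov [1] attached them to excited states. The closest earlier inverse constructions known to us are those of Lukyanov and Zamolodchikov [14] and of Fioravanti and Rossi [7]. They concern other equations, and they start from functional relations together with prescribed asymptotics. Several of our tools are standard. The coordinates in Lemma 3 are a version of Jimbo's [12]. Estimates along continued fractions, as in Lemma 4, are familiar for Markov triples [3]. The description of monodromy by small solutions follows [8, 16]. The filtration argument in Theorem 2 is the usual one from the theory of Baker functions [15].

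Section 1 lists the known facts that we need. Section 2 treats the direct problem, Section 3 finds the lattice from the curve, and Section 4 constructs the equation. The Appendix contains examples.

## 1. Fricke cubics, subharmonic functions and factorization

A *quadruple* is a collection $M=(M_0,M_1,M_2,M_3)$ of matrices in $SL_2(\mathbb C)$ with $M_0M_1M_2M_3=I$. Put $a_j=\operatorname{tr}M_j$ and
$$\Delta_1=-\operatorname{tr}M_0M_1,\quad \Delta_3=-\operatorname{tr}M_1M_2,\quad \Delta_2=-\operatorname{tr}M_0M_2,\quad \Delta_2'=-\operatorname{tr}M_1M_3 .$$

**Proposition 1** ([2, 4]). The numbers $\Delta_2,\Delta_2'$ are the two roots of (0.3), regarded as a quadratic equation for $\Delta_2$, where
$$c_1=a_0a_1+a_2a_3,\quad c_2=a_0a_2+a_1a_3,\quad c_3=a_0a_3+a_1a_2,\quad c_0=\sum a_j^2+a_0a_1a_2a_3-4 .$$
Every $(c_0,\dots,c_3)$ is obtained from some $(a_0,\dots,a_3)$. For given $a_j$, every point of the cubic comes from a quadruple. The singularities of the cubic are rational double points.

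An *entire quadruple* is a quadruple which is entire in $E$ and has constant $a_j$. It defines a curve $\Delta(E)$ on the cubic.

**Proposition 2** ([6, Proposition 3.3]). Let $u$ be meromorphic at $\delta$. All solutions of (0.1) are meromorphic at $\delta$ for all $E$ if and only if
$$u=n(n+1)(x-\delta)^{-2}+\sum_{j\ge0}p_j(x-\delta)^j,\qquad n\in\mathbb Z_{\ge0},\quad p_1=p_3=\dots=p_{2n-1}=0 .$$

**Proposition 3** (Milloux–Schmidt inequality, [10, Chapter 6]). Let $h\ge0$ be subharmonic in $|\zeta|\le r$ and have a zero on each circle $|\zeta|=s$, $0<s<r$. Then $h(\zeta)\le\frac4\pi|\zeta/r|^{1/2}\sup h$.

Letting $r\to\infty$ gives the following consequence. A subharmonic function in the plane is constant if it is at most $o(|\zeta|^{1/2})$ and its infima on the circles $|\zeta|=r$ are bounded above.

**Proposition 4** (Sibuya, Birkhoff; see [16, Chapters 3 and 6]). Let finitely many rays divide the $E$-plane into closed sectors $\Omega_i$, numbered cyclically. Let the matrix $G_i(z,E)$ be holomorphic and invertible for $z$ near $z_0$ and for large $E$ in a sector slightly wider than $\Omega_i$. Suppose that
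$$G_iG_{i+1}^{-1}=I+O\big(e^{-c|E|^{1/2}}\big),\qquad c>0,$$
uniformly on the overlaps. Then for $z$ near $z_0$ there is a holomorphic invertible matrix $W(z,E)$, entire in $E$, such that the matrices $WG_i^{-1}$ have one and the same asymptotic expansion $\sum_{n\le n_0}T_n(z)E^n$ in the sectors $\Omega_i$, uniformly in $z$. The same holds for their inverses.

Let us indicate why the parameter $z$ causes no difficulty. On the far parts of the rays, the problem $Z_{i+1}=Z_iG_iG_{i+1}^{-1}$, $Z(\infty)=I$, is solved by a Neumann series, which is holomorphic in $z$. The $Z_i$ have a common expansion in $1/E$, and $G=Z_iG_i$ is single-valued near $E=\infty$. Birkhoff's theorem at the single point $z_0$ gives $H_0G(z_0,\cdot)=W_0$, where $W_0$ is entire and invertible and $H_0$ is meromorphic at $\infty$. For $z$ near $z_0$ the matrix $H_0GW_0^{-1}$ is close to $I$ on a fixed large circle. It therefore equals $H_1^{-1}W_1$, where $H_1$ is holomorphic and invertible outside the circle (including $\infty$), $W_1$ is so inside, and both are holomorphic in $z$. Take $W=W_1W_0=H_1H_0G$.

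## 2. Monodromy of Fuchsian equations with false singular points

**Definition.** A potential (0.2) with $u_0,m_j\in\mathbb C$, $L\ge0$ and $n_l\in\mathbb Z_{>0}$ is *admissible* if all solutions of (0.1) are meromorphic at the points $\pm\delta_l$ for every $E$. These points are assumed distinct modulo periods and different from the half-periods.

Let $\operatorname{Im}(\omega_3/\omega_1)>0$, and let $\Pi$ be the open parallelogram with vertices $\omega_0,\dots,\omega_3$. Take a row $\psi$ of two solutions in $\Pi$ which is entire in $E$ and has Wronskian $1$. The potential is even about each $\omega_j$, so continuation along a clockwise half-turn defines matrices $M_j(E)$:
$$i\,\psi\big(\omega_j+e^{-\pi i}(x-\omega_j)\big)=\psi(x)M_j . \tag{2.1}$$
They have determinant $1$ and traces $a_j=2\cos\pi(m_j+\frac12)$.

Composing two half-turns, we see that $-M_0M_1$ is the translation by $2\omega_1$ along a straight line through $\Pi$, and that $-M_2M_3$ is the opposite translation. Hence $M$ is an entire quadruple. We call it the *monodromy* of $u$. In the same way, $\Delta_j$ is the Hill discriminant along a generic line of direction $\omega_j$ for $j=1,2,3$.

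If $\operatorname{Im}(\omega_3/\omega_1)<0$, we take the monodromy for the pair $(\omega_3,\omega_1)$ and apply the *reversal*
$$M^r=(M_0^{-1},M_3^{-1},M_2^{-1},M_1^{-1}).$$
The $\Delta_j$ then keep their meaning.

Throughout, $E=k^2$. The usual estimate for a Hill discriminant is
$$\Delta_j=2\cosh2\omega_jk+O\big(|k|^{-1}e^{2|\operatorname{Re}\omega_jk|}\big). \tag{2.2}$$
Since $\omega_1,\omega_3$ are independent over $\mathbb R$, *the curve of an admissible potential is proper and has order $\frac12$.*

The next lemma will be used to compare two potentials.

**Lemma 1.** *Let $u,\tilde u$ be holomorphic in a disc. Let $\Psi=\binom{\psi}{\psi_x}$ and $\tilde\Psi=\binom{\tilde\psi}{\tilde\psi_x}$ be fundamental matrices of the corresponding equations (0.1), entire in $E$ and with constant nonzero determinants. Put $g=\tilde\Psi\Psi^{-1}$.*

*(a) If $g$ is a polynomial in $E$, then $u=\tilde u$ and $g$ is a constant scalar.*

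*(b) Let $M$ be an entire quadruple with nonconstant curve. Suppose that, for each $x$, all the matrices $\Psi M_j\Psi^{-1}$ and $\tilde\Psi M_j\tilde\Psi^{-1}$ have order at most $\frac12$ in $E$, and $g$ has polynomial growth in some open sector. Then $g$ is a polynomial in $E$.*

*Proof.* (a) By Baire's theorem the degree of $g$ is bounded in $x$. Replacing $E$ by $\partial_x^2-u$, we write $\tilde\psi=\mathcal D\psi$, where $\mathcal D$ is a differential operator independent of $E$. Since $g^{-1}$ is a polynomial too, $\psi=\tilde{\mathcal D}\tilde\psi$. Then $\tilde{\mathcal D}\mathcal D=1$, so $\mathcal D$ is multiplication by a function. Comparison of the Wronskians shows that this function is constant.

(b) Reducible quadruples with given $a_j$ give only finitely many points of the cubic. So $M(E)$ is irreducible for generic $E$, and the linear equations
$$g\,\Psi M_j\Psi^{-1}=\tilde\Psi M_j\tilde\Psi^{-1}g$$
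determine $g$ up to a scalar. Thus $g=qg_0$, where the entries of $g_0$ are minors of this system and $q^2=\det g/\det g_0$. It follows that the entire matrix $g$ has order at most $\frac12$. Now apply the Phragmén–Lindelöf theorem in the complementary sector, whose opening is less than $2\pi$. ∎

## 3. Proper curves on a Fricke cubic

Fix a cubic (0.3) and numbers $a_j$ as in Proposition 1.

**Lemma 2.** *Every nonconstant entire solution of (0.3) is the curve of an entire quadruple with traces $a_j$.*

*Proof.* Using the reversal, we may assume that $\Delta_1$ is nonconstant. Write $a_j=\zeta_j+\zeta_j^{-1}$ and put
$$M_0=\begin{pmatrix}\zeta_0&1\\0&\zeta_0^{-1}\end{pmatrix},\qquad M_1=\begin{pmatrix}\zeta_1&0\\-\Delta_1-\zeta_0\zeta_1-(\zeta_0\zeta_1)^{-1}&\zeta_1^{-1}\end{pmatrix}.$$
Outside a discrete set of $E$ this pair is irreducible, so $I,M_0,M_1,M_0M_1$ form a basis of the matrix algebra. Define a meromorphic matrix $M_2$ by requiring its products with these four matrices to have traces $a_2,-\Delta_2,-\Delta_3,a_3$. An irreducible pair is determined up to conjugation by its traces, so Proposition 1 gives $\det M_2=1$. We obtain a meromorphic quadruple with the given curve.

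Let $\mathcal O$ be the ring of entire functions. By the identity
$$XY+YX=X\operatorname{tr}Y+Y\operatorname{tr}X+(\operatorname{tr}XY-\operatorname{tr}X\operatorname{tr}Y)I,$$
the $\mathcal O$-algebra generated by $M_0,M_1,M_2$ is spanned by eight monomials. Applying this algebra to $\mathcal O^2$ gives a finitely generated, torsion-free, invariant module of rank two. It is free because $\mathcal O$ is a Bézout domain [11]. In a basis of this module all $M_j$ are entire. ∎

In the next two lemmas $M$ is a single quadruple. The constant $R$ is large, and $R$ and all implied constants depend only on $\max|a_j|$. We write $\langle\mu\rangle=|\mu|+|\mu|^{-1}$.

Let $|\Delta_1|\ge R$. Let $\mu_1$ be the large eigenvalue of $-M_0M_1$, and let $e$ be an eigenvector for the small eigenvalue $\mu_1^{-1}$. It is not an eigenvector of $M_0$: otherwise it would also be one of $M_1$, and $\mu_1$ would be bounded. We say that $e$ is *normalized* if $\det(e,f)=1$, where $f=M_0^{-1}e$. This fixes $e$ up to sign. In the basis $e,f$,
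$$M_0=\begin{pmatrix}a_0&1\\-1&0\end{pmatrix},\qquad M_1=\begin{pmatrix}0&\mu_1\\-\mu_1^{-1}&a_1\end{pmatrix},\qquad -M_1M_2=B=(b_{ij}). \tag{3.1}$$

**Definition.** A vector $v=(v_1,v_3)\in\mathbb R^2$ is a *size* of $M$ if the numbers $\log^+|\Delta_1|$, $\log^+|\Delta_3|$, $\log^+|\Delta_2|$, $\log^+|\Delta_2'|$ equal $|v_1|$, $|v_3|$, $|v_1+v_3|$, $|v_1-v_3|$ respectively, up to $O(1)$.

The first two of these conditions and either of the last two determine $v$ up to sign and $O(1)$.

**Lemma 3.** *If $|\Delta_1|\ge R$, then $b_{11}\ne0$. With $\mu_3=1/b_{11}$ we have*
$$b_{12}=O(1+|b_{11}|),\qquad b_{21}=O\Big(\frac{1+|b_{11}|}{|\mu_1|}\Big),\qquad b_{22}=\mu_3+O\Big(\frac{\langle\mu_3\rangle}{|\mu_1|}\Big), \tag{3.2}$$
$$\Delta_3=\mu_3+\mu_3^{-1}+O\Big(\frac{\langle\mu_3\rangle}{|\mu_1|}\Big),\qquad \Delta_2=\mu_1\mu_3+O(\langle\mu_3\rangle),\qquad \Delta_2'=\frac{\mu_1}{\mu_3}+O(\langle\mu_3\rangle). \tag{3.3}$$
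*For $|\Delta_3|\ge R$ put $(\mu_1^*,\mu_3^*)=(\mu_3(M^r),\mu_1(M^r))$. If $t=\min(|\Delta_1|,|\Delta_3|)\ge R$, then*
$$\mu_j^*=\mu_j^{\pm1}\big(1+O(1/t)\big),\qquad j=1,3, \tag{3.4}$$
*with the same sign for both $j$. The vectors $(\log|\mu_1|,\log|\mu_3|)$ and $(\log|\mu_1^*|,\log|\mu_3^*|)$ are sizes of $M$ wherever they are defined.*

*Proof.* The relations $\operatorname{tr}M_0B=-a_3$ and $\operatorname{tr}M_1^{-1}B=-a_2$ read
$$b_{12}-b_{21}=a_3+a_0b_{11},\qquad \mu_1b_{21}-\mu_1^{-1}b_{12}=a_2+a_1b_{11}.$$
They give the first two estimates in (3.2). The equation $b_{11}b_{22}=1+b_{12}b_{21}$ then gives $b_{11}\neq0$ and the third estimate. Formulas (3.3) follow from $\Delta_3=\operatorname{tr}B$, from
$$\Delta_2=\operatorname{tr}M_0M_1^{-1}B=(a_0a_1+\mu_1^{-1})b_{11}-a_0\mu_1b_{21}-a_1b_{12}+\mu_1b_{22},$$
and from $\Delta_2+\Delta_2'=\Delta_1\Delta_3-c_2$.

Let $t\ge R$. By (3.3), $\mu_3=\Delta_3^{\pm1}(1+O(1/t))$. The ratio $\Delta_2/\Delta_1\Delta_3$ is close to $1$ for the upper sign and close to $0$ for the lower sign. The reversal interchanges $\Delta_1,\Delta_3$ and preserves $\Delta_2$. Hence $\mu_1^*=\Delta_1^{\pm1}(1+O(1/t))$ with the same sign, which proves (3.4).

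For the last assertion we may now assume $|\Delta_1|\ge|\Delta_3|$. We have $\langle\mu_3\rangle\asymp1+|\Delta_3|$. If $|\mu_3|\ge1$, then $|\Delta_2|\asymp|\mu_1\mu_3|$. The product $\Delta_2\Delta_2'=\Delta_1^2+\Delta_3^2+O(\Delta_1)$ is $O(\mu_1^2)$, and it is comparable to $\mu_1^2$ when $|\mu_1/\mu_3|$ is large. So $1+|\Delta_2'|\asymp|\mu_1/\mu_3|$. If $|\mu_3|\le1$, interchange $\Delta_2$ and $\Delta_2'$. ∎

When $|\Delta_1|,|\Delta_3|<R$, the zero vector is a size. Thus every quadruple has a size. We shall use four operations on quadruples, with the following effects.

| Operation | New $(\Delta_1,\Delta_3,\Delta_2')$ | New size |
|---|---|---|
| $M^r$ | $(\Delta_3,\Delta_1,\Delta_2')$ | $(v_3,v_1)$ |
| $M^s=(M_1,M_2,M_3,M_0)$ | $(\Delta_3,\Delta_1,\Delta_2)$ | $(v_3,-v_1)$ |
| $M^f=(M_0,M_3,M_3^{-1}M_2M_3,M_0M_1M_0^{-1})$ | $(\Delta_3,\Delta_1,\Delta_2)$ | $(v_3,-v_1)$ |
| $M^t=(M_0,M_1,M_2M_3M_2^{-1},M_2)$ | $(\Delta_1,\Delta_2,\Delta_3)$ | $(v_1,v_1+v_3)$ |

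**Lemma 4.** *For coprime integers $m,n$ there is a polynomial $\Delta_{m,n}$ in the entries of $M$ such that*
$$\log^+|\Delta_{m,n}|=|mv_1+nv_3|+O(|m|+|n|),$$
*where $v$ is a size of $M$ and the implied constant does not depend on $m,n$.*

*Proof.* Using the first two operations, we may assume $0<n\le m$, the case $n=0$ being trivial. Write $n/m=[0;\alpha_1,\dots,\alpha_p]$. In terms of continuants, $m=K(\alpha_1,\dots,\alpha_p)$ and $n=K(\alpha_2,\dots,\alpha_p)$.

Apply the fourth operation $\alpha$ times. Each step introduces an error $O(1)$ in the size. The errors in $v_1$ do not accumulate, because $\Delta_1$ does not change. After a reversal, the size is therefore
$$\big(\alpha v_1+v_3+O(\alpha),\ v_1+O(1)\big).$$
Do this for $\alpha=\alpha_1,\dots,\alpha_p$ in turn, and let $\Delta_{m,n}$ be $\Delta_1$ of the final quadruple. The first component of its size is $mv_1+nv_3$, with an error of order
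$$\sum_i\alpha_iK(\alpha_{i+1},\dots,\alpha_p)\le m\sum_i\frac1{K(\alpha_1,\dots,\alpha_{i-1})}.$$
The last sum is bounded, since continuants grow at least as fast as the Fibonacci numbers. ∎

**Theorem 1.** *Let $\Delta$ be a proper curve of finite order $\rho$, and let $M(E)$ be an entire quadruple with this curve. Then $2\rho$ is an integer. If $\rho=0$, the curve is polynomial. If $\rho=\frac12$, there are $\omega_1,\omega_3\in\mathbb C$, independent over $\mathbb R$, such that*
$$(2\operatorname{Re}\omega_1k,\ 2\operatorname{Re}\omega_3k)\ \text{ is a size of } M(k^2),\ \text{uniformly in }k. \tag{3.5}$$

*Proof.* By (0.3), properness means that $\max(|\Delta_1|,|\Delta_3|)\to\infty$. Choose $r_0$ so that this maximum exceeds $2R$ for $|E|\ge r_0$.

*Step 1. No bounded component of $\{|\Delta_1|<10\}$ lies in $|E|>r_0$, and the same holds for $\Delta_3$.*

Such a component $U$ would be simply connected and would contain a zero of $\Delta_1$. The function $\mu_1^*$ is holomorphic and nonvanishing on $\overline U$. By (3.3) for $M^r$, at each point of $\partial U$ either $|\mu_1^*|>5$ or $|\mu_1^*|<\frac15$. As $\partial U$ is connected, one of these inequalities holds on all of $\partial U$, and hence in $U$. Then (3.3) shows that $\Delta_1\ne0$ in $U$, a contradiction.

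Suppose that $\rho=0$ and that $\Delta_1$ is transcendental. Then $\Delta_1$ has infinitely many zeros, and by Proposition 3 we have $|\Delta_1|>10$ on arbitrarily large circles. This contradicts the claim just proved. So $\Delta_1$ and $\Delta_3$, and with them $\Delta_2$, are polynomials. From now on $\rho>0$.

*Step 2. The order.*

Let $\chi$ be a smooth function on the Riemann sphere which equals $0$ near $\{|w|\ge2\}$ and $1$ near $\{|w|\le\frac12\}$. Put $w=\Delta_1/\Delta_3$. In the zone $\frac12\le|w|\le2$ write (3.4) as $(\mu_j^*)^{\pm1}=\mu_je^{\varepsilon_j}$, with $\varepsilon_j=O(1/|\Delta_1|)$. There the pair $\mu_je^{\chi(w)\varepsilon_j}$, $j=1,3$, interpolates between $(\mu_1,\mu_3)$, which we use for $|w|\ge2$, and $(\mu_1^*,\mu_3^*)$, which we use for $|w|\le\frac12$.

We obtain a smooth map of $|E|\ge r_0$ to $(\mathbb C^*)^2$ modulo simultaneous inversion. It avoids the fixed points of the inversion, so it lifts to a map $e^{P(k)}$ of $|k|^2\ge r_0$ to $(\mathbb C^*)^2$. The vector $v=\operatorname{Re}P$ is a size of $M(k^2)$, and it is either an even or an odd function of $k$. The derivative $\bar\partial P$ vanishes outside the zone, and inside it
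$$|\bar\partial P|\le \frac{C}{|\Delta_1|}\cdot\frac{|dw/dk|}{1+|w|^2}. \tag{3.6}$$

Choose a noninteger $\sigma$ with $\rho<\sigma<2\rho$. The Ahlfors–Shimizu characteristic of $w$, as a function of $k$, is $O(r^{2\sigma})$. By (3.6) and the Cauchy–Schwarz inequality, $\iint_{|k|<r}|\bar\partial P|=O(r^{1+\sigma})$. Put
$$F(k)=\frac1\pi\iint_{|\zeta|^2>r_0}\frac{\bar\partial P(\zeta)}{k-\zeta}\Big(\frac k\zeta\Big)^{q+1}dA(\zeta),\qquad q=\lfloor\sigma\rfloor .$$
Consider the mean of $|F|$ over the annulus $r/2<|k|<2r$. The part $s<|\zeta|<2s$ of the integral contributes $O(r^qs^{\sigma-q})$ if $s\le4r$, and $O(r^{q+1}s^{\sigma-q-1})$ otherwise. Summation over dyadic $s$ shows that the mean is $O(r^\sigma)$.

Since $\bar\partial F=\bar\partial P$, the function $v-\operatorname{Re}F$ is harmonic near infinity and has polynomial growth in the mean. So there is a polynomial $H$ with values in $\mathbb C^2$ such that
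$$v=\operatorname{Re}H(k)+O(r^\sigma)\quad\text{in the mean over } r/2<|k|<2r. \tag{3.7}$$
But $|v|$ is comparable to the subharmonic function $\log^+\|\Delta(k^2)\|$, which has order $2\rho>\sigma$. Therefore $\deg H=2\rho$.

From now on $\rho=\frac12$. We may take $H=(2\omega_1k,2\omega_3k)\not\equiv0$. By (3.7), $v$ is odd.

*Step 3. The numbers $\omega_1,\omega_3$ are independent over $\mathbb R$.*

Suppose that $\alpha\omega_1+\beta\omega_3=0$ for a real unit vector $(\alpha,\beta)$. Take a sequence of coprime pairs $(m,n)$ whose directions tend to $(\alpha,\beta)$. The subharmonic functions $(m^2+n^2)^{-1/2}\log^+|\Delta_{m,n}(E)|$ are locally uniformly bounded by Lemma 4. Let $h$ be the upper regularization of their upper limit. It is subharmonic in the plane, and by Lemma 4
$$h(k^2)=|\alpha v_1(k)+\beta v_3(k)|+O(1).$$
By (3.7) and the mean value inequality, $h=o(|E|^{1/2})$. The odd function $\alpha v_1+\beta v_3$ vanishes somewhere on every large circle. By Proposition 3, $h$ is constant.

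However, the odd function $\beta v_1-\alpha v_3$ also vanishes somewhere on every large circle. At such points $|\alpha v_1+\beta v_3|=|v|$, which tends to infinity. This is a contradiction.

*Step 4. The uniform estimate.*

The subharmonic functions $h_r(k)=r^{-1}\log^+|\Delta_1(r^2k^2)/10|$ are locally uniformly bounded and tend to $2|\operatorname{Re}\omega_1k|$ in $L^1_{\rm loc}$ as $r\to\infty$. We claim that for large $r$ they have no zeros on a given compact set on which $\operatorname{Re}\omega_1k\ne0$.

Otherwise, along a sequence of $r$, there are points $k_r\to k_0$ with $|\Delta_1(r^2k_r^2)|<10$ and $\operatorname{Re}\omega_1k_0\neq0$. By Step 1, $h_r$ has a zero on each circle about $k_r$ of radius less than $|k_0|/2$. Proposition 3 gives $h_r\le C|k-k_r|^{1/2}$. In the limit we get $2|\operatorname{Re}\omega_1k|\le C|k-k_0|^{1/2}$, which is false at $k_0$.

So the $h_r$ are harmonic on such sets, and they converge there uniformly together with their derivatives. The same holds for $\Delta_3$. By Step 3, $\max(|\Delta_1|,|\Delta_3|)\ge e^{c|k|}$ for large $k$.

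By subharmonicity, $\log|\Delta_j|\le2|\operatorname{Re}\omega_jk|+o(|k|)$ in all directions. Hence the far part of the zone lies in closed sectors avoiding both lines $\operatorname{Re}\omega_jk=0$, $j=1,3$. In these sectors $d\log w/dk$ is bounded, so (3.6) gives $\bar\partial P=O(e^{-c|k|})$. We may now replace $F$ by the ordinary Cauchy transform, which is bounded. This yields
$$v=\operatorname{Re}H+\text{const}\cdot\log|k|+O(1)$$
uniformly. The logarithmic term vanishes because $v$ is odd. ∎

## 4. Reconstruction of the equation

**Theorem 2.** *Let $M(E)$ be an entire quadruple whose curve is proper and has order $\frac12$. Then there is exactly one admissible potential whose monodromy, in a suitable fundamental system, is $(\pm M_0,\pm M_1,\pm M_2,\pm M_3)$. Its half-periods are those of (3.5).*

*Proof.* We construct the potential around each vertex of $\Pi$ by comparison with the Bessel equation, and then show that the four pieces agree.

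Using the reversal, assume that $\operatorname{Im}(\omega_3/\omega_1)>0$. The quadruples $M^s$ and $M^f$ satisfy (3.5) with the pair $(\omega_3,-\omega_1)$. By (3.5) and Lemma 3, for large $k$ in any closed sector in which $\operatorname{Re}\omega_1k>0$,
$$|\mu_1|\asymp e^{2\operatorname{Re}\omega_1k},\qquad|\mu_3|\asymp e^{2\operatorname{Re}\omega_3k}. \tag{4.1}$$

*Step 1. Small eigenvectors.*

Put
$$(d_0,d_1,d_2)=(\omega_1,\omega_3,-\omega_1),\qquad (N_0,N_1,N_2)=(M_1,M_3,M_0M_1M_0^{-1}),$$
with $\arg d_0<\arg d_1<\arg d_2=\arg d_0+\pi$. For large $k$ in a closed sector in which $\operatorname{Re}d_jk>0$, let $e_j^\pm$ be the normalized eigenvector of $-M_0^{\pm1}N_j^{\pm1}$ for the small eigenvalue.

Thus $e_0^+$ is the vector $e$ of (3.1). By (3.1), $e_0^-$ is proportional to
$$e+\frac{a_1+a_0\mu_1^{-1}}{\mu_1-\mu_1^{-1}}\,f=e+O(\mu_1^{-1})f. \tag{4.2}$$
Further, $-M_0^{-1}M_3^{-1}=B$. Suppose that both $\operatorname{Re}d_0k$ and $\operatorname{Re}d_1k$ are positive, and let $\kappa$ be the small eigenvalue of $B$. By (3.2) and (4.1), $e_1^-$ is proportional to
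$$e+\frac{b_{21}}{\kappa-b_{22}}\,f=e+O(\mu_1^{-1}\mu_3^{-1})f. \tag{4.3}$$
Applied to $M^f$ and to $(M^f)^f=M_0MM_0^{-1}$, the same formulas compare $e_1^+$ with $e_1^-$ and $e_2^-$, and $e_2^+$ with $e_2^-$.

Consider the three rays
$$\arg k=\frac\pi2-\arg d_1,\qquad \arg k=-\frac\pi2-\arg d_0,\qquad \arg k=-\frac\pi2-\arg d_1 .$$
Between the first two we have $\operatorname{Re}d_0k,\operatorname{Re}d_1k>0$, and between the last two $\operatorname{Re}d_1k,\operatorname{Re}d_2k>0$. Bisect both angles. We obtain sectors $\Omega_1,\dots,\Omega_4$, numbered clockwise, whose images cover the $E$-plane. Put $\Omega_5=e^{-\pi i}\Omega_1$, and attach to these five sectors the vectors
$$(\xi_1,\dots,\xi_5)=(e_0^+,e_1^-,e_1^+,e_2^-,e_2^+).$$
They are holomorphic in slightly wider sectors.

Note that $\det(\alpha+\beta M_0^{-1})=\alpha^2+a_0\alpha\beta+\beta^2$, and that one of $\operatorname{Re}\omega_1k$, $\operatorname{Re}\omega_3k$ vanishes on each of the three rays. Choosing the signs of the $\xi_i$ successively, we deduce from (4.1)–(4.3) that
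$$\xi_{i+1}=(\alpha_i+\beta_iM_0^{-1})\xi_i,\qquad |\alpha_i-1|+|\beta_i|\le Ce^{-2|\operatorname{Re}\omega_1k|-2|\operatorname{Re}\omega_3k|+\varepsilon|k|}. \tag{4.4}$$
For any $\varepsilon>0$ this holds in a sufficiently thin sector about the common side of $\Omega_i$ and $\Omega_{i+1}$. Also $\xi_5(e^{-\pi i}k)=(-1)^pM_0\xi_1(k)$ for some $p\in\{0,1\}$.

*Step 2. Comparison with Bessel functions.*

After changing the signs of all $M_j$ if necessary, write $a_0=2\cos\pi\nu$, where $\nu$ is not a nonzero integer. The system
$$xY_x=\begin{pmatrix}0&1\\\nu^2+Ex^2&0\end{pmatrix}Y$$
then has a fundamental matrix $\Phi(Ex^2)x^D$, where $D=\begin{pmatrix}0&1\\\nu^2&0\end{pmatrix}$ and $\Phi$ is entire with determinant $1$. The entries of $\Phi(Ex^2)$ are expressed through Bessel functions and are bounded by $C(1+|kx|)^Ce^{|\operatorname{Re}kx|}$.

Let $Y_i$ be the fundamental matrix for which the first entries of $Y_i\xi_i$ and $Y_iM_0^{-1}\xi_i$ are
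$$k^pK_\nu(kx)\quad\text{and}\quad k^pK_\nu(e^{\pi i}kx). \tag{4.5}$$
Its determinant is a nonzero constant times $E^p$. The identity $K_\nu(e^{\pi i}\zeta)+K_\nu(e^{-\pi i}\zeta)=a_0K_\nu(\zeta)$ gives $Y_i(e^{-\pi i}x)=Y_i(x)M_0$. By the choice of $p$, $Y_5=Y_1$ as functions of $E$. By (4.4),
$$Y_iY_{i+1}^{-1}=\alpha_i+\beta_i\,\Phi e^{\pi iD}\Phi^{-1}=I+O(e^{-c|k|}) \tag{4.6}$$
in thin sectors about the common sides, uniformly for $x$ in any compact subset of
$$U_0=\{s_1\omega_1+s_3\omega_3:\ -1<s_1,s_3<1\}.$$

Write $Y_i=\Phi x^DC_i(E)$, so that $e^{-\pi iD}C_i=C_iM_0$. The matrix $e^{-\pi iD}$ is not scalar, so $D$ is a linear polynomial in it. Let $\Lambda(E)$ be the same polynomial in $M_0(E)$. Then $\Lambda$ is entire, $DC_i=C_i\Lambda$, and $e^{-\pi i\Lambda}=M_0$. The matrices $G_i=Y_ix^{-\Lambda}=\Phi C_i$ are holomorphic in $z=x^2$, including at $z=0$.

By (4.6), Proposition 4 applies near any $x_0\in U_0$. It gives a matrix $W$, and we put
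$$\Xi=\sqrt x\,W(x^2,E)\,x^{\Lambda}.$$
This matrix is entire and invertible in $E$. Let $\phi_i$ be the first row of $\sqrt x\,Y_i$. It satisfies
$$\phi''=\big(E+(\nu^2-\tfrac14)x^{-2}\big)\phi, \tag{4.7}$$
and $\Xi=T_i\binom{\phi_i}{\phi_i'}$. The $T_i$ have a common asymptotic expansion $\widehat T\in GL_2(\mathcal K((E^{-1})))$, where $\mathcal K$ is the field of germs of meromorphic functions at $x_0$. In particular, $\Xi_x\Xi^{-1}$ is entire in $E$ and has polynomial growth. Its entries therefore belong to $\mathcal K[E]$.

*Step 3. Reduction to the Schrödinger form.*

Regard $\phi,\phi'$ as formal symbols subject to (4.7), and consider the space $\mathcal K((E^{-1}))\phi\oplus\mathcal K((E^{-1}))\phi'$. Give $E^j\phi$ the weight $2j$ and $E^j\phi'$ the weight $2j+1$. The weight of a series is the largest weight occurring in it. By (4.7), $\partial_x$ raises the weight by exactly one and preserves the leading coefficient.

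Let $\mathcal W$ be the free $\mathcal K[E]$-module spanned by the two entries of $\widehat T\binom\phi{\phi'}$. These entries satisfy the same differential system as the rows of $\Xi$, so $\mathcal W$ is stable under $\partial_x$. The weights of its nonzero elements are bounded below, because $\widehat T^{-1}$ contains only finitely many positive powers of $E$.

Take $y\in\mathcal W$ of least weight $n$ and with leading coefficient $1$. Then $y,y',y'',\dots$ is a basis of $\mathcal W$ over $\mathcal K$. Since the leading coefficient of $y$ is constant, $y''-Ey$ has weight at most $n$. Hence
$$y''=(E+u)y\quad\text{for some }u\in\mathcal K,$$
and $y,y'$ is a basis of $\mathcal W$ over $\mathcal K[E]$.

Let $\psi$ be the combination of the rows of $\Xi$ that corresponds to $y$. It solves (0.1), and
$$\Psi=\binom\psi{\psi_x}\in GL_2(\mathcal K[E])\cdot\Xi . \tag{4.8}$$
For all $x$ in a punctured neighbourhood of $x_0$, the matrices $\Psi Y_i^{-1}$ and their inverses have polynomial growth in $\Omega_i$. So $\det\Psi$ is a polynomial in $E$ without zeros, and we normalize it to be $1$.

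By Lemma 1(a), the germs obtained at different points $x_0$ agree on overlaps, with $\psi$ determined up to sign. We get a meromorphic potential $u$ in $U_0$ and a fundamental system $\psi$. By (4.8), all solutions are meromorphic at every $x_0\ne0$. They have moderate growth at $0$, so by Fuchs's criterion $u$ has at most a double pole there.

For $x_0=0$ we have $i\,\Xi(e^{-\pi i}x)=\Xi(x)M_0$. Apply Lemma 1(a) to $\psi$ and $i\psi(e^{-\pi i}x)M_0^{-1}$. This gives
$$u(-x)=u(x),\qquad i\,\psi(e^{-\pi i}x)=\pm\psi(x)M_0 . \tag{4.9}$$

*Step 4. The four pieces agree.*

Apply the construction to the cyclic shifts of $M$, with the origin placed at $\omega_j$. We obtain a potential and a fundamental system in each of the domains $U_j=\omega_j+U_0$, all of which contain $\Pi$. By cyclic symmetry it suffices to compare the vertices $0$ and $\omega_3$. Mark the objects belonging to $\omega_3$ with a tilde. They are built from $(M_3,M_0,M_1,M_2)$, the pair $(-\omega_3,\omega_1)$ and the variable $\tilde x=x-\omega_3$. We check the hypotheses of Lemma 1(b) for $x$ in a small generic disc in $\Pi$.

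Apply (3.1) and (3.2) to $M$, $M^r$, $M^f$ and $(M^f)^r$, all of which generate the same group. They show that in $\Omega_i$, in the basis $\xi_i,M_0^{-1}\xi_i$, all $M_j$ have entries $O(e^{C|k|})$. In the same basis $Y_i^{\pm1}$ obey such a bound by (4.5). Hence $\Psi M_j\Psi^{-1}$ has order at most $\frac12$, and so does $\tilde\Psi M_j\tilde\Psi^{-1}$.

Now let $k$ lie in a thin sector about the ray $\operatorname{Re}\omega_3k=0$, $\operatorname{Re}\omega_1k>0$. There $|\arg kx|<\pi/2$ and $|\arg k\tilde x|<\pi/2$. By (4.6), we may use at both vertices the Bessel matrices $Y,\tilde Y$ attached to the small eigenvector of $-M_0M_1=-M_3^{-1}M_2^{-1}$. Write $[\zeta]=e^{\operatorname{Re}k\zeta}$. By (4.5), up to powers of $|k|$,
$$Ye=O([-x]),\quad Yf=O([x]),\qquad \tilde Y\tilde e=O([-\tilde x]),\quad \tilde Y\tilde f=O([\tilde x]),$$
where $\tilde f=M_3^{-1}\tilde e$. Since $M_3^{-1}=-M_0B$, we have, up to constants of modulus one,
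$$\tilde e=\mu_3^{1/2}e,\qquad \tilde f=\mu_3^{-1/2}f-\mu_3^{1/2}(a_0b_{11}+b_{21})e .$$
By (4.1), $|\mu_3|^{1/2}\asymp[\omega_3]$. Using (3.2), we find, up to powers of $|k|$,
$$Y\tilde e=O([-\tilde x]),\qquad Y\tilde f=O\big([\tilde x]+[-x-\omega_3]+[-\tilde x]\big)=O([\tilde x]).$$
The determinants of $Y$ and $\tilde Y$ are constant multiples of powers of $k$. So $\tilde YY^{-1}$ has polynomial growth in the sector, and therefore so does $\tilde\Psi\Psi^{-1}$. Lemma 1 gives $\tilde u=u$ and $\tilde\psi=\pm\psi$.

Thus $u$ is meromorphic in
$$\bigcup_jU_j=\{s_1\omega_1+s_3\omega_3:\ -1<s_1,s_3<2\}$$
and is even about each $\omega_j$. It therefore extends to an even elliptic function with periods $2\omega_1,2\omega_3$. By Step 3 and Proposition 2, it has the form (0.2) and is admissible. By (4.9) at the four vertices, its monodromy is $(\pm M_j)$.

*Step 5. Uniqueness.*

By (2.2), the curve determines $(\omega_1,\omega_3)$ up to a common sign, which has no effect on an even potential. Let $\Psi,\tilde\Psi$ be fundamental matrices of two admissible potentials, with determinant $1$ and the same $M_j$ up to signs. Up to constant matrix factors, $\Psi M_j\Psi^{-1}$ and $\tilde\Psi M_j\tilde\Psi^{-1}$ are transfer matrices along fixed paths. So they have order at most $\frac12$.

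Take a generic $x\in\Pi$ near $0$ with $|\arg(x/\omega_1)|<\pi/4$, and let $|\arg kx|\le\pi/8$. Consider the path which comes from infinity along $x+\mathbb R_+\omega_1$ and continues along the broken line $x\to ix\to-x$. The function $\operatorname{Re}k\zeta$ decreases along it. By the usual WKB estimate, the decaying Floquet solution $\psi e$ equals $C(k)e^{-k\zeta}(1+o(1))$ on this path, with the corresponding formula for its derivative.

By (2.1), $\psi(x)f=\mp i\,\psi(e^{\pi i}x)e$. The Wronskian of $\psi e$ and $\psi f$ is $1$, so $|C(k)|^2\asymp1/|k|$. Hence $\Psi e=O(|k|[-x])$ and $\Psi f=O(|k|[x])$. The same bounds hold for $\tilde\Psi$. So $\tilde\Psi\Psi^{-1}$ has polynomial growth in a sector, and Lemma 1 shows that the potentials coincide. ∎

We can now state the solution of the inverse problem.

**Theorem 3.** *Let $\Delta_1,\Delta_2,\Delta_3$ be entire functions of order less than $1$, not all polynomials, which satisfy (0.3). The following conditions are equivalent.*

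1. *$\|\Delta(E)\|\to\infty$ as $E\to\infty$.*
2. *For some signs $\epsilon_j$ with $\epsilon_1\epsilon_2\epsilon_3=1$, the functions $\epsilon_j\Delta_j$ are the Hill discriminants of an admissible potential (0.2).*

*If these conditions hold, then for every choice of the $a_j$ in Proposition 1 the potential can be taken with $2\sin\pi m_j=\pm a_j$.*

*Proof.* Condition 2 implies condition 1 by (2.2). Conversely, Lemma 2 provides an entire quadruple, Theorem 1 shows that the order is $\frac12$, and Theorem 2 gives the potential. Changing the signs of the $M_j$ multiplies the $\Delta_j$ by signs whose product is $1$. ∎

**Corollary 1.** *Up to signs, the proper transcendental curves of order less than $1$ on the Cayley cubic*
$$\Delta_1^2+\Delta_2^2+\Delta_3^2-\Delta_1\Delta_2\Delta_3=4$$
*are exactly the curves of the even elliptic finite-gap potentials, constants included. Each such potential has the same three discriminants as an admissible potential with all $m_j\in\frac12+\mathbb Z$.*

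*Proof.* Take all $a_j=0$ in Theorem 3. Then the $m_j$ are integers. By evenness, the conditions of Proposition 2 hold at the half-periods too. So all solutions are meromorphic, and for an elliptic potential this is equivalent to being finite-gap [9].

The values $(a_j)=(2,2,2,-2)$ give the same cubic and lead to half-odd $m_j$. The signs of the discriminants of the two potentials agree by (2.2). ∎

For the Heun equation itself, isospectral pairs of this kind are obtained from Euler's integral transformation [18].

Next we single out the Heun equation. Let $\Delta$ be a proper curve of order $\frac12$, numbered so that $\operatorname{Im}(\omega_3/\omega_1)>0$. By Theorem 3 there are expansions
$$\log(\pm\Delta_j)=2\omega_jk+\gamma_jk^{-1}+O(k^{-2}),\qquad \omega_jk\to+\infty. \tag{4.10}$$
Put $\mathcal N=\frac2{\pi i}(\omega_1\gamma_3-\omega_3\gamma_1)$. This number depends only on the curve.

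**Corollary 2.** *For any potential furnished by Theorem 3,*
$$\mathcal N=\sum_j m_j(m_j+1)+2\sum_l n_l(n_l+1).$$
*If $a_j=\pm2\cos\pi\nu_j$ with $0\le\nu_j\le\frac12$, then $\mathcal N\ge\sum\nu_j^2-1$. Equality holds exactly when $\Delta$ is, up to signs and a shift of $E$, the curve of the Heun equation with $m_j=\nu_j-\frac12$.*

*Proof.* We have $\gamma_j=\frac12\int_x^{x+2\omega_j}u\,dx$, and the formula follows from Legendre's relation. For the inequality, note that $m_j+\frac12\in\pm\nu_j+\mathbb Z$, so that $m_j(m_j+1)\ge\nu_j^2-\frac14$. Each false singular point adds at least $4$ to $\mathcal N$. ∎

**Corollary 3.** *Fix the half-periods and the numbers $u_0,m_j,n_l$. Then the admissible potentials (0.2) have only finitely many different curves. Hence, up to a shift of $E$, a given cubic carries at most countably many proper curves of order $\frac12$ with given half-periods.*

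*Proof.* By Proposition 2 the admissible $(\delta_1,\dots,\delta_L)$ form an algebraic variety. It suffices to show that $\Delta(E,s)$ does not depend on $s$ in a holomorphic one-parameter family.

Write the pull-back of the form $d\Delta_1\wedge d\Delta_3/(\Delta_2-\Delta_2')$ as $J\,dE\wedge ds$. This form is holomorphic on a resolution of the cubic, since the singularities are rational double points. So $J$ is holomorphic. It has order at most $\frac12$ in $E$, being a quotient of functions of such order.

On all rays of the $E$-plane except two we have $\Delta_2-\Delta_2'\sim\pm\Delta_1\Delta_3$. By (2.2), the derivatives of $\log\Delta_1$ and $\log\Delta_3$ with respect to $E$ and $s$ are $O(1/k)$ on these rays. Thus $J\to0$ along them, and $J\equiv0$ by the Phragmén–Lindelöf theorem.

The map $(E,s)\mapsto\Delta$ therefore has rank one, and all curves of the family have the same image. By properness, the normalization of this image is $\mathbb C$, and each curve is the composition of the normalization map with a polynomial, say of degree $d$. The normalization map is a proper curve of order $1/(2d)$, so $d=1$ by Theorem 1. The curves thus differ by affine changes of $E$. These changes are trivial, because the coefficients $\omega_j,\gamma_j$ in (4.10) are fixed. ∎

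**Remark.** Suppose that none of the numbers $\sum_j\pm(m_j+\frac12)$ is an even integer. Then $M(E)$ is irreducible for every $E$. Two entire quadruples with these traces and the same curve are conjugate by an entire matrix, since their intertwiners form a line bundle over $\mathbb C$. So the curve determines the potential, and Corollary 3 shows that there are only finitely many admissible potentials with the given data.

## Concluding remarks

On the Cayley cubic the functions $\mu_1,\mu_3$ of Lemma 3 are the Floquet multipliers of one Bloch solution, and they continue to the hyperelliptic spectral curve of [17]. On a general cubic they are available only near infinity, and the two pairs agree only up to the error (3.4). Theorem 1 shows that for a proper curve of order $\frac12$ this error is exponentially small. Theorem 2 shows that this is enough to replace the spectral curve in the inverse problem.

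We have not counted the curves in Corollary 3. Nor do we treat equations with more than four true singular points. For them the character variety has dimension greater than two, and the argument of Section 3 does not apply.

## Appendix. Simplest curves

**Zero potential.** Here $\Delta_j=2\cosh2\omega_j\sqrt E$. The curve lies on the Cayley cubic and has $\mathcal N=0$.

**Order zero.** The line $(2,E,E)$ is a proper curve on the Cayley cubic. Replacing $E$ by a transcendental entire function gives curves of every order, none of them proper. So properness cannot be omitted from Theorem 1.

**Order one.** The curve
$$\big(2\cosh E,\ 2\cosh((1+i)E+1),\ 2\cosh(iE+1)\big)$$
on the Cayley cubic is proper. It is not invariant under any reflection $E\mapsto E_0-E$, so it does not come from a curve of order $\frac12$ by a polynomial substitution. Thus the bound on the order in Theorem 3 is sharp even if such substitutions are allowed.

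**Five singular points.** For $L=1$, $n_1=1$ and arbitrary complex $m_j$, Proposition 2 gives the condition
$$\sum_{j=0}^3(2m_j+1)^2\wp'(\delta_1-\omega_j)=0,$$
known for integer $m_j$ from [17, 19]. Each solution other than a half-period gives a proper curve with $\mathcal N=\sum m_j(m_j+1)+4$.

**Markov's equation.** The values $(a_j)=(2,0,0,0)$ give
$$\Delta_1^2+\Delta_2^2+\Delta_3^2=\Delta_1\Delta_2\Delta_3 .$$
By Corollary 2, for every proper transcendental solution of order less than $1$ the number $\mathcal N+\frac14$ is a nonnegative integer. It vanishes exactly when the solution consists, up to signs, of the discriminants of $u=u_0-\frac14\wp(x)$. This is the Lamé equation that occurs in the uniformization of a once-punctured torus.
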